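\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\depth}{depth}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

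\title[Global Parametrization of Algebraic Families]
{A Global Parametrization of Algebraic Families of Birational Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We construct an ascending sequence of varieties, proper over $\Bir(X)$, that
contains every algebraic family of birational transformations of a variety $X$ as
a subfamily. The associated strata of $\Bir(X)$ have fine moduli spaces, and a
family over a normal variety lifts to the first term whose image contains it.
Apart from the last statement, this holds over any Noetherian base and for
non-reduced parameter schemes, provided that $X$ is flat, separated, of finite type
and pure, with fibres free of embedded points. For quasi-projective fibres without
isolated points, the last two conditions are also necessary. This strengthens the
structure theorem of Regeta--Urech--van Santen \cite{RUvS25} and its extension by
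Schaffler \cite{Sch26}.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible variety over an algebraically closed field $\kk$. Since
the work of Demazure \cite{Dem70}, the group $\Bir(X)$ has been studied through its
algebraic families. In general no ind-variety represents these families. This was
shown by Blanc and Furter \cite{BF13} for $\PP^n$ with $n \geq 2$, and extended to
ruled varieties by Fong and Urech \cite{FU26}. One therefore asks how close to a
universal family one can get.

An \emph{algebraic family} over a (possibly reducible) variety $V$ is given by a
$V$-isomorphism between two open subsets of $V \times X$ that meet every fibre over
$V$. The resulting map $V \to \Bir(X)$ is called a \emph{morphism}. A subset of
$\Bir(X)$ is closed in the \emph{Zariski topology} if its preimages under all
morphisms are closed.

Regeta, Urech and van Santen \cite[Theorem~1.1]{RUvS25} constructed a sequence of
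closed morphisms $H_d \to \Bir(X)$ whose images determine the topology, and through
which every morphism $V \to \Bir(X)$ factors \emph{locally on $V$}. The case of
$\PP^n$ goes back to \cite[\S2]{BF13}; see also \cite{HM22}. Schaffler
\cite[Theorem~B]{Sch26} proved the local factorization for geometrically integral
projective varieties over any field, again for reduced $V$. Our first result removes
the open covering and adds two further universal properties.

\begin{theorem}[Corollary~\ref{Cor.Field}]\label{Thm.Varieties}
Let $X$ be an irreducible variety. There are varieties
$H_1 \subseteq H_2 \subseteq \cdots$, each closed in the next, and compatible
morphisms $\pi_d \colon H_d \to \Bir(X)$ with the following properties, where
$Z_d = \pi_d(H_d)$ and $Z_0 = \varnothing$.
\begin{enumerate}
\item Each $\pi_d$ is proper, i.e.\ $H_d \times_{\Bir(X)} V \to V$ is proper for all
morphisms $V \to \Bir(X)$. The maps $\pi_d$ are closed, and $\Bir(X)$ is the
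topological inductive limit of the $Z_d$.
\item Every morphism $V \to \Bir(X)$ equals $\pi_d \circ j$ for some $d$ and some
locally closed embedding $j \colon V \to H_d$.
\item Every morphism with image in $Z_d \setminus Z_{d-1}$ factors uniquely through
$H_d$. Thus $\pi_d^{-1}(Z_d \setminus Z_{d-1})$ is a fine moduli space for
$Z_d \setminus Z_{d-1}$.
\item Every morphism from a normal variety with image in $Z_d$ factors through
$H_d$, for the same $d$.
\end{enumerate}
\end{theorem}

Point (2) fails for the parameter spaces of \cite{BF13, RUvS25, Sch26}. In fact,
already for $X = \PP^2$ it fails for every sequence of quasi-projective varieties
(Example~\ref{Exa.Projective}). For $\PP^n$, the moduli spaces in (3) are provided by
\cite[Proposition~2.15]{BF13}. For general $X$, \cite[Proposition~5.2]{RUvS25} gives
parametrizations through which morphisms factor as rational maps. Normality cannot be
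dropped in (4), and $\bigcup_d H_d \to \Bir(X)$ cannot in general be a homomorphism
from an ind-group (Example~\ref{Exa.Tangent}).

\subsection*{Families over a base scheme}
The introduction of \cite{RUvS25} proposes to extend the theory to a scheme $X$ over
a base $S$, with arbitrary parameter schemes. For an $S$-scheme $V$, let $\B(V)$ be
the group of birational transformations of $X_V = X \times_S V$ given by
$V$-isomorphisms between open subsets that stay schematically dense after every base
change on $V$. We view its elements as morphisms $V \to \B$. The space $|\B|$ consists
of the field-valued points of $\B$ up to field extension, with the finest topology
making all maps $V \to |\B|$ continuous.

Let $S$ be Noetherian and let $X \to S$ be flat, separated and of finite type. It is
\emph{pure} if, for every discrete valuation ring $R$ over $S$, the closure of each
associated point of the generic fibre of $X_R$ meets the closed fibre. This is the
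notion of Raynaud--Gruson \cite[I.3.3]{RG71}. We call $X \to S$ \emph{admissible} if it
is pure and its fibres have no embedded points. Given the condition on the fibres,
purity is automatic if $S$ is the spectrum of a field, if $X \to S$ is proper, or if
all fibres are geometrically irreducible. The fibres of an admissible morphism may be
reducible and non-reduced, and no projectivity is required.

\begin{theorem}[Corollaries~\ref{Cor.General},~\ref{Cor.Field}]\label{Thm.Base}
Let $X \to S$ be admissible. There are closed immersions
$H_1 \subseteq H_2 \subseteq \cdots$ of separated $S$-schemes of finite type and
compatible morphisms $\pi_d \colon H_d \to \B$ with the following properties, where
$Z_d \subseteq |\B|$ is the image of $\pi_d$ and $Z_0 = \varnothing$.
\begin{enumerate}
\item Each $\pi_d$ is proper, and $|\B|$ is the inductive limit of the closed
subsets $Z_d$.
\item If $V$ is quasi-compact and separated over $S$, every morphism $V \to \B$
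factors through some $H_d$. If $V$ is moreover of finite type over $S$, then
$V \to H_d$ can be chosen to be an immersion.
\item Over the complement of $Z_{d-1}$, the morphism $\pi_d$ is a closed immersion.
\end{enumerate}
If $S$ is the spectrum of a field, one can achieve in addition:
\begin{enumerate}
\item[(4)] Every morphism from a normal Noetherian $S$-scheme with image in $Z_d$
factors through $H_d$.
\end{enumerate}
\end{theorem}

Over a discrete valuation ring, (3) and (4) can be incompatible even for smooth $X$
(Example~\ref{Exa.DVR}). Admissibility is forced by much weaker conclusions than
those above:

\begin{theorem}[Proposition~\ref{Prop.Converse}]\label{Thm.Converse}
Let $S$ be Noetherian and let $X \to S$ be flat, separated and of finite type. Assume
that the fibres are quasi-projective and have no isolated points. The following are
equivalent:
\begin{enumerate}
\item[(a)] $X \to S$ is admissible.
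\item[(b)] Conclusions (1)--(3) of Theorem~\ref{Thm.Base} hold.
\item[(c)] Every morphism $V \to \B$ factors, locally on $V$, through a proper
morphism from a scheme to $\B$.
\end{enumerate}
\end{theorem}

We do not treat non-flat $X$. The central step in the proof of
Theorem~\ref{Thm.Base} is an analogue of Nagata's compactification theorem with the
non-representable target $\B$:

\begin{theorem}[Proposition~\ref{Prop.Nagata}]
Let $X \to S$ be admissible. Every morphism from a separated $S$-scheme of finite
type to $\B$ is a dense open immersion followed by a proper morphism.
\end{theorem}

Its proof adapts the Riemann--Zariski approach to Nagata's theorem of Fujiwara--Kato
\cite{FK18} and Temkin \cite{Tem11}. It also uses flat families of graphs, as Hanamura
does in \cite{Han87}. What makes the approach applicable to $\B$ is a gluing property
along valuations (Lemma~\ref{Lem.Gluing}). For rational maps from a curve, a
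presentation by a proper equivalence relation on Drinfeld's quasi-maps appears in
\cite[\S3]{Bar12}.

\section{Preliminaries}

In this section we collect the formal properties of $\B$. Throughout, $S$ is
Noetherian, and schemes, rings and morphisms are over $S$ unless stated otherwise.
Except in Proposition~\ref{Prop.Converse}, $X \to S$ is admissible. A subscript
denotes base change.

An open subset $U \subseteq X_V$ is \emph{$V$-dense} if it contains the associated
points of all fibres. By \cite[11.10.10]{EGA} this means that $U_T$ is schematically
dense in $X_T$ for all $T \to V$. So the elements of $\B(V)$ are $V$-isomorphisms
between $V$-dense open subsets, two of them being identified if they agree on a
$V$-dense open subset. As $X$ is separated, they then agree wherever both are defined.
Replacing $X$ by an $S$-dense open subset does not change $\B$. In the admissible
case, $U$ is $V$-dense if and only if the set
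\[
  D(U) = \{\, v \in V \mid U_v \text{ is dense in } X_v \,\}
\]
equals $V$. The formation of $D(U)$ commutes with base change.

\begin{lemma}\label{Lem.Dense} $ $
\begin{enumerate}
\item If $R$ is a discrete valuation ring, every generic point of the generic fibre
of $X_R$ specializes to a generic point of the closed fibre.
\item For every open $U \subseteq X_V$, the set $D(U)$ is open in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By purity, the closure of the given point meets the closed fibre. Let $x$ be a
generic point of the intersection, let $A = \OO_{X_R,x}$, and let $t \in R$ be a
uniformizer. The given point is a minimal prime $\pp$ of $A$, and $\dim A/\pp = 1$ by
the principal ideal theorem. Hence $\depth A \leq 1$. As $t$ is not a zero divisor,
$\depth A/tA = 0$. So $x$ is an associated point of the closed fibre, and thus a
generic point.

(2): To find a neighbourhood of $v \in D(U)$, we may assume that $V$ is affine and $U$
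is quasi-compact, and then by approximation that $V$ is of finite type over $S$. Now
$D(U)$ is constructible \cite[9.5.3]{EGA}. Every non-trivial specialization in $V$
comes from a discrete valuation ring, so $D(U)$ is stable under generization by (1).
\end{proof}

We need the following result, see \cite[I.4.1.1]{RG71} or \cite[Tag 07AI]{Stacks}.
\begin{quote}
$(\ast)$ Let $V$ be Noetherian, let $U \to V$ be flat, pure and of finite type, and let
$E \subseteq U$ be a closed subscheme. There is a closed subscheme $V' \subseteq V$ such
that $T \to V$ factors through $V'$ if and only if $E_T = U_T$.
\end{quote}
By Lemma~\ref{Lem.Dense}(1), it applies to every $V$-dense open $U \subseteq X_V$.

\begin{proposition}\label{Prop.Prel} $ $
\begin{enumerate}
\item If $V = \varprojlim V_i$ is a filtered limit of quasi-compact and quasi-separated
schemes with affine transition maps, then $\B(V) = \varinjlim \B(V_i)$.
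\item The functor $\B$ is a sheaf for the fppf topology.
\item The equalizer of two morphisms $V \to \B$ is a closed subscheme of $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By Lemma~\ref{Lem.Dense}(2), every $V$-dense open subset contains a quasi-compact
one. An isomorphism between quasi-compact open subsets of $X_V$ descends to an
isomorphism $U_1 \to U_2$ over some $V_i$, uniquely up to increasing $i$
\cite[\S8]{EGA}. The open set $D(U_1) \cap D(U_2)$ contains the image of $V$, hence that
of $V_j$ for large $j$.

(2): Let $V' \to V$ be an fppf covering. Let $\theta' \colon U_1' \to U_2'$ be a family
over $V'$ whose two pull-backs to $V' \times_V V'$ agree. The image
$U_i \subseteq X_V$ of $U_i'$ is open and $V$-dense, and $U_i' \to U_i$ is an fppf
covering. The two pull-backs of $U_1' \to U_2$ to $U_1' \times_{U_1} U_1'$ agree, so this
map descends uniquely to $U_1 \to U_2$. The same argument for the inverse of $\theta'$
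gives an inverse morphism.

(3): The statement is local on $V$, so by (1) we may assume that $V$ is Noetherian.
Represent both families by morphisms $U \to X_V$ on a common $V$-dense open subset,
and apply $(\ast)$ to their equalizer.
\end{proof}

By (3), a family is determined by its restriction to a schematically dense open subset
of $V$, and for integral $V$ by its value at the generic point. Moreover,
$W \times_\B V$ is a closed subscheme of $W \times_S V$ for all morphisms $W \to \B$ and
$V \to \B$.

We call $\pi \colon W \to \B$ \emph{proper} (a \emph{closed immersion}) if all
$W \times_\B V \to V$ are proper morphisms (closed immersions) of schemes. If $W$ is
separated and of finite type over $S$, properness amounts to the \emph{valuative
criterion}: for each valuation ring $R$ with fraction field $K$, a point $w \in W(K)$
extends to $R$ whenever $\pi(w) \in \B(K)$ does. A proper $\pi$ induces a closed map to
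$|\B|$, since for closed $F \subseteq W$ the preimage of $\pi(F)$ in $V$ is the image of
$F \times_\B V$. For closed $Z \subseteq |\B|$, we write $\B \setminus Z$ for the
subfunctor of morphisms whose image avoids $Z$.

The next lemma is a variant of \cite[Lemma~3.1]{RUvS25} and \cite[Lemma~2.9]{Sch26}.

\begin{lemma}\label{Lem.Etale}
Let $T$ be Noetherian and let $\varphi \colon E \to X_T$ be \'etale, separated and of
finite type. The set of $t \in T$ such that $\varphi_t$ is an open immersion on a dense
open subset of $E_t$ is closed. If it equals $T$, then $\varphi$ is an open immersion.
\end{lemma}

\begin{proof}
The complement $C$ of the diagonal in $E \times_{X_T} E$ is open, hence flat over $T$. So
its image in $T$ is open. If $\varphi_t$ is an open immersion on a dense open $E'$, then
$E' \times_{X_t} E'$ is dense in $E_t \times_{X_t} E_t$ and avoids $C_t$. Thus
$C_t = \varnothing$. Conversely, if $C_t$ (respectively $C$) is empty, then $\varphi_t$
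(respectively $\varphi$) is an \'etale monomorphism, i.e.\ an open immersion.
\end{proof}

\section{Algebraic families and valuation rings}

Here we study when a birational transformation over a field extends to a valuation
ring. We first show that one birational model of the field decides this for all
valuations at once. We then prove the gluing property.

\begin{lemma}\label{Lem.Graph}
Let $T$ be an integral Noetherian scheme with function field $L$, and let
$\theta \in \B(L)$. There are a proper birational morphism $T' \to T$ with $T'$ integral
and an open subset $T^\circ \subseteq T'$ with the following property. If $R$ is a
valuation ring with fraction field $K$ and $f \colon \Spec R \to T'$ is dominant, then
$\theta_K$ extends to $R$ if and only if $f$ factors through $T^\circ$.
\end{lemma}

\begin{proof}
Let $\Gamma_L \subseteq (X \times_S X)_L$ be the schematic closure of the graph of
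$\theta$. It does not depend on the representative of $\theta$, and its formation commutes
with field extensions. By the flattening theorem \cite[I.5.2.2]{RG71}, there is a blow-up
$T' \to T$ in a non-zero ideal such that the schematic closure $\Gamma$ of $\Gamma_L$ in
$(X \times_S X)_{T'}$ is flat over $T'$.

Let $E \subseteq \Gamma$ be the open subset where both projections
$p_1, p_2 \colon \Gamma \to X_{T'}$ are \'etale. By flatness this condition can be tested
on fibres \cite[17.8.2]{EGA}, so the formation of $E$ commutes with base change. The graph
of $\theta$ is a dense open subset of $E_L$. Hence $p_1|_E$ and $p_2|_E$ are open
immersions by Lemma~\ref{Lem.Etale}. Put
\[
  T^\circ = D(p_1(E)) \cap D(p_2(E)) \, .
\]
This set is open, and $p_2 \circ p_1^{-1}$ extends $\theta$ to a family over it. This
proves one implication.

Conversely, let $\theta_R \colon U_1 \to U_2$ extend $\theta_K$. The graph of $\theta_R$
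and $\Gamma_R \cap (U_1 \times_R X_R)$ are $R$-flat closed subschemes of
$U_1 \times_R X_R$ with the same generic fibre. So they coincide. Hence the graph is open
in $\Gamma_R$, and it lies in $E_R$. Thus $U_i \subseteq p_i(E)_R$ for $i = 1, 2$, and $f$
factors through $T^\circ$.
\end{proof}

\begin{corollary}\label{Cor.Descent}
Let $R \subseteq R'$ be a local extension of valuation rings with fraction fields
$K \subseteq K'$, and let $\theta \in \B(K)$. If $\theta_{K'}$ extends to $R'$, then
$\theta$ extends to $R$.
\end{corollary}

\begin{proof}
By Proposition~\ref{Prop.Prel}(1), $\theta$ is defined over the fraction field of a
subring $A \subseteq R$ of finite type over $S$. Apply Lemma~\ref{Lem.Graph} to
$T = \Spec A$. By properness, $\Spec R \to T$ lifts to $T'$. The composition
$\Spec R' \to \Spec R \to T'$ lands in $T^\circ$, and the first map is surjective.
\end{proof}

\begin{lemma}\label{Lem.Gluing}
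Let $B$ be a local ring with residue field $K$, let $R$ be a valuation ring of $K$, and let
$O \subseteq B$ be the preimage of $R$. Assume that $O$ is a ring over $S$. If
$\theta_B \in \B(B)$ and $\theta_R \in \B(R)$ agree over $K$, then both come from a
single element of $\B(O)$.
\end{lemma}

\begin{proof}
Let $\pp$ be the maximal ideal of $B$. Then $B = O_\pp$ and $R = O/\pp$, and each prime of
$O$ is comparable with $\pp$. So each fibre of $X_O$ is a fibre of $X_B$ or of $X_R$. For
an affine open $\Spec A \subseteq X_O$, flatness gives $A = A_B \times_{A_K} A_R$, and
$A_B \to A_K$ is surjective. The spectrum of such a fibre product is the push-out of the
spectra in the category of ringed spaces \cite[Th\'eor\`eme~5.1]{Fer03}. Hence $X_O$ is the
push-out of $X_B \leftarrow X_K \to X_R$.

Let $U_B$ and $U_R$ be the domains of representatives of $\theta_B$ and $\theta_R$. Let
$F \subseteq X_K$ be the complement of the intersection of their traces on $X_K$. It is
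closed and nowhere dense. We claim that its closure $\overline F$ in $X_R$ is nowhere dense
in every fibre. Indeed, each irreducible component $F'$ of $F$ lies in a component $C$ of
$X_K$ with $\dim F' < \dim C$. For an integral scheme of finite type that dominates the
spectrum of a valuation ring, all non-empty fibres are equidimensional of the same
dimension \cite[Tag 00QK]{Stacks}. Applying this to $\overline{F'} \subseteq \overline C$
gives the claim.

We may therefore replace $U_B$ by $U_B \setminus F$ and $U_R$ by
$U_R \setminus \overline F$; here we use that the fibres have no embedded points. Now both
sets have the same trace on $X_K$. By the push-out property, they are the preimages of an
$O$-dense open $U \subseteq X_O$, and the two families glue to an $O$-morphism
$f \colon U \to X_O$. In the same way, their inverses glue to $g \colon U' \to X_O$.

The sets $f^{-1}(U')$ and $g^{-1}(U)$ are $O$-dense, as one sees on fibres. On them,
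$g \circ f$ and $f \circ g$ are the identity, since this holds over $B$ and over $R$. So
$f \colon f^{-1}(U') \to g^{-1}(U)$ is an isomorphism.
\end{proof}

\section{Proper extensions of algebraic families}

This section is devoted to the compactification theorem. We compactify the parameter
scheme over $S$, modify its boundary, and keep the largest open subset to which the family
extends.

\begin{proposition}\label{Prop.Nagata}
Let $V$ be separated and of finite type over $S$, and let $\rho \colon V \to \B$ be a
morphism. Then $V$ is a schematically dense open subscheme of a separated $S$-scheme $W$ of
finite type such that $\rho$ extends to a proper morphism $W \to \B$.
\end{proposition}

\begin{proof}
A \emph{model} is a proper $S$-scheme $P$ that contains $V$ as the complement of an
effective Cartier divisor. Models exist: take a Nagata compactification
\cite[Tag 0F41]{Stacks} and blow up the boundary. Applying such a blow-up to the schematic
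closure of $V$ in a product, we see that any two models are dominated by a third. Under a
morphism of models, the preimage of $V$ is $V$, since $V$ is closed and dense in that
preimage.

By Proposition~\ref{Prop.Prel}(2),(3), each model $P$ has a largest open subset
$W_P \supseteq V$ to which $\rho$ extends. If $P'$ dominates $P$, then $W_{P'}$ contains the
preimage of $W_P$.

Consider a valuation ring $R$ over $S$ with fraction field $K$, together with a morphism
$\Spec K \to V$. Its \emph{centre} on a model $P$ is the image of the closed point under
the extension $\Spec R \to P$. We call $R$ \emph{good} if $\rho_K$ extends to $R$.

\begin{claim}\label{Claim.One}
If $R$ is good, its centre lies in $W_P$ for some model $P$.
\end{claim}

\begin{proof}
We may assume that the centre is not in $V$. Let $O$ be the inductive limit, over all
models, of the local rings at the centres. It comes with a local homomorphism $O \to R$.
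Let $t \in O$ be a local equation of the boundary of one model. Then $t$ is not a zero
divisor in $O$, and its image in $R$ is a non-zero non-unit. Moreover, $\Spec O$ is the
limit of the small affine neighbourhoods $N$ of the centres, and $\Spec O[1/t]$ is the limit
of the affine schemes $N_t = N \cap V$.

Every finitely generated ideal of $O$ that contains a power of $t$ is principal. Indeed, it
comes from a closed subscheme of some $N$ that avoids $V$. Blowing up the schematic closure
of this subscheme gives a model on which the ideal is invertible.

Put $\pp = \bigcap_m t^m O$ and $B = O[1/t]$. As $O$ is local, an ideal $(a, t^m)$ is
generated by $a$ or by $t^m$. So every $a \in O \setminus \pp$ divides a power of $t$. Since
$\pp = t\pp$, it follows that $B$ is local with maximal ideal $\pp$. For
$a, b \in O \setminus \pp$ the ideal $(a,b)$ is principal, so one of $a, b$ divides the
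other. Hence $R_0 = O/\pp$ is a valuation ring of $K_0 = B/\pp$, and $O$ is its preimage in
$B$. (Such rings $O$ are the semi-valuation rings of \cite{Tem11}.)

The ideal $\qq = \bigcap_m t^m R$ is prime and does not contain $t$. Thus
$R_0 \to R/\qq$ is injective and local. Let $\theta \in \B(R)$ extend $\rho_K$. Over the
domain $R[1/t]$, it agrees with the pull-back of $\rho_B$. So $\theta_{R/\qq}$ extends the
pull-back of $\rho_{K_0}$ to the fraction field of $R/\qq$. By
Corollary~\ref{Cor.Descent}, $\rho_{K_0}$ extends to $R_0$. By Lemma~\ref{Lem.Gluing},
$\rho_B$ extends to $O$. By Proposition~\ref{Prop.Prel}(1), this extension comes from a
family over some $N$ that agrees with $\rho$ on $N \cap V$.
\end{proof}

\begin{claim}\label{Claim.All}
There is a model $P$ such that, for each generic point $\eta$ of $V$, all good valuation
rings of $\kappa(\eta)$ have their centre in $W_P$.
\end{claim}

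\begin{proof}
It suffices to treat one $\eta$. Put $L = \kappa(\eta)$. Apply Lemma~\ref{Lem.Graph} to
$\rho_L$ and to the reduced closure $T$ of $\eta$ in some model. As $T'$ is proper over $S$,
the good valuation rings of $L$ correspond to the morphisms $\Spec R \to T^\circ$ that
extend the generic point. Cover $T^\circ$ by finitely many affine open subsets. It suffices
to treat one of them, say $\Spec A$.

The set $\Zar(L/A)$ of valuation rings of $L$ containing $A$ is quasi-compact for the
topology with basis $\Zar(L/A')$, where $A' \subseteq L$ runs through the finitely generated
$A$-algebras \cite[Ch.~VI, Theorem~40]{ZS60}. For $R \in \Zar(L/A)$,
Claim~\ref{Claim.One} gives a model $P$ and a morphism $\Spec R \to W_P$. This morphism
factors through $\Spec A'$ for a finitely generated $A$-algebra $A' \subseteq R$. Then $P$
works for all of $\Zar(L/A')$. So finitely many models suffice, and we take a model that
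dominates them.
\end{proof}

Let $P$ be as in Claim~\ref{Claim.All}, put $W = W_P$, and let $\pi \colon W \to \B$ be the
extension of $\rho$. We check the valuative criterion. Let $R$ be a valuation ring with
fraction field $K$, and let $\Spec K \to W$ be a morphism with image $w$ such that $\pi_K$
extends to $R$. Let $c \in P$ be the image of the closed point of $\Spec R$. We must show
that $c \in W$. By Corollary~\ref{Cor.Descent} we may assume that $K = \kappa(w)$.

Choose a generic point $\eta$ of $V$ that specializes to $w$, and a valuation ring $B$ of
$\kappa(\eta)$ with centre $w$. Its residue field $K_1$ contains $K$. Choose a valuation
ring $R_1$ of $K_1$ that dominates $R$. The preimage $O \subseteq B$ of $R_1$ is a valuation
ring of $\kappa(\eta)$ with centre $c$. The restriction of $\pi_B$ to $K_1$ extends to $R_1$,
so $O$ is good by Lemma~\ref{Lem.Gluing}. Hence $c \in W$.
\end{proof}

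\section{A universal sequence of algebraic families}

We now prove points (1)--(3) of Theorem~\ref{Thm.Base}. We first find a filtration of
$|\B|$ with representable strata. We then add countably many components, which account for
the global factorization.

A subset of $|\B|$ is \emph{bounded} if it is the image of a proper morphism $W \to \B$ with
$W$ separated and of finite type over $S$. Bounded subsets are closed and Noetherian. Their
closed subsets and their finite unions are bounded.

\begin{definition}
A \emph{tower} is a sequence of closed immersions $Q_1 \subseteq Q_2 \subseteq \cdots$ of
separated $S$-schemes of finite type, with compatible proper morphisms $Q_d \to \B$, such
that their images $Z_d$ (and $Z_0 = \varnothing$) satisfy:
\begin{enumerate}
\item[(T1)] every bounded subset lies in some $Z_d$;
\item[(T2)] $Q_d \to \B$ is a closed immersion over $\B \setminus Z_{d-1}$.
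\end{enumerate}
\end{definition}

\begin{proposition}\label{Prop.Tower}
There exists a tower.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{Lem.Countable}
There are proper morphisms $W_i \to \B$, $i \geq 1$, with $W_i$ separated and of finite type
over $S$, such that every morphism $V \to \B$ with $V$ quasi-compact and separated over $S$
factors through some $W_i$. If $V$ is of finite type over $S$, it factors by an immersion.
\end{lemma}

\begin{proof}
Such a $V$ is a filtered limit, with affine transition maps, of separated $S$-schemes of
finite type \cite[Tags 09MV, 01ZQ]{Stacks}. By Proposition~\ref{Prop.Prel}(1) it suffices to
treat $V$ of finite type.

Write $S = \varprojlim S_\lambda$ with $S_\lambda$ of finite type over $\mathbb{Z}$ and affine
transition maps. We may assume that $X = X_0 \times_{S_0} S$ with $X_0$ of finite type over
$S_0$. Consider the data consisting of a separated $S_0$-scheme $V_0$ of finite type and a
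$V_0$-isomorphism between two fibrewise dense open subsets of $X_0 \times_{S_0} V_0$. These
are finite diagrams of schemes of finite type over $\mathbb{Z}$, so there are countably many
up to isomorphism. Each defines a morphism $V_0 \times_{S_0} S \to \B$. Let the $W_i$ be
proper extensions of these morphisms (Proposition~\ref{Prop.Nagata}).

Given $V \to \B$, the scheme $V$ and a representative of the family descend to a separated
scheme $V_\lambda$ of finite type over some $S_\lambda$. Fibrewise density is a constructible
condition, so it holds for large $\lambda$ \cite[8.3.4, 9.5.3]{EGA}. Thus $V_\lambda$, viewed
over $S_0$, occurs among our data. The map
$V = V_\lambda \times_{S_\lambda} S \to V_\lambda \times_{S_0} S$ is compatible with the
families. It is a closed immersion because $S_\lambda \to S_0$ is affine.
\end{proof}

\begin{lemma}\label{Lem.Stratum}
Let $Z \neq \varnothing$ be bounded. There are a closed subset $Z' \subsetneq Z$, a separated
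$S$-scheme $M$ of finite type, and a closed immersion $M \to \B \setminus Z'$ with image
$Z \setminus Z'$.
\end{lemma}

\begin{proof}
Choose a proper $\pi \colon W \to \B$ with image $Z$, where $W$ is separated and of finite
type. As in \cite[Proposition~5.2]{RUvS25}, we may assume that $W$ is reduced and that no
smaller closed subset of $W$ maps onto $Z$. By generic flatness, the first projection
$W \times_\B W \to W$ is flat over a non-empty open $W_0 \subseteq W$. Put
$Z' = \pi(W \setminus W_0)$ and $W' = W \setminus \pi^{-1}(Z')$. Then $Z' \neq Z$ by minimality.

Now $E = W' \times_\B W'$ is a flat equivalence relation of finite type, closed in
$W' \times_S W'$. By Artin's theorem \cite[Tag 04S6]{Stacks}, the fppf quotient $M = W'/E$ is
an algebraic space. It is separated and of finite type over $S$. By
Proposition~\ref{Prop.Prel}(2), $\pi$ induces a monomorphism $M \to \B \setminus Z'$. The space
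$M$ has a dense open subspace that is a scheme \cite[Tag 06NH]{Stacks}. Its preimage $W''$ in
$W$ is open and is a union of fibres of $\pi$. Replacing $W'$ by $W''$ and $Z'$ by
$\pi(W \setminus W'')$, we may assume that $M$ is a scheme.

Since $W' \to \B \setminus Z'$ is proper and $W' \to M$ is surjective,
$M \to \B \setminus Z'$ is proper. A proper monomorphism is a closed immersion
\cite[18.12.6]{EGA}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop.Tower}]
Let $Y_i$ be the union of the images of $W_1, \ldots, W_i$ from Lemma~\ref{Lem.Countable},
and let $Y_0 = \varnothing$. Every bounded subset lies in some $Y_i$. By Noetherian induction
there is a finite chain $Y_i = F_0 \supseteq \cdots \supseteq F_r = \varnothing$ whose steps are
as in Lemma~\ref{Lem.Stratum}. Insert the sets $F_j \cup Y_{i-1}$ between $Y_{i-1}$ and $Y_i$.
We obtain bounded subsets $\varnothing = Z_0 \subseteq Z_1 \subseteq \cdots$ that satisfy (T1),
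and closed immersions $M_d \to \B \setminus Z_{d-1}$ with (possibly empty) image
$Z_d \setminus Z_{d-1}$.

Let $\overline{M}_d \to \B$ be a proper extension of $M_d \to \B$ as in
Proposition~\ref{Prop.Nagata}. Its image lies in $Z_d$. Let $M_d' \subseteq \overline{M}_d$ be
the preimage of $\B \setminus Z_{d-1}$. The dense open immersion $M_d \to M_d'$ is the
composition of the closed immersions $M_d \to M_d \times_\B M_d' \to M_d'$. Hence
$M_d = M_d'$, and the schemes $Q_d = \coprod_{e \leq d} \overline{M}_e$ form a tower.
\end{proof}

\begin{corollary}\label{Cor.General}
For every tower $(Q_d)$ there are $H_d \supseteq Q_d$, with the same images $Z_d$, that satisfy
points (1)--(3) of Theorem~\ref{Thm.Base}.
\end{corollary}

\begin{proof}
Let $I_d$ be the set of $i \leq d$ such that the image of $W_i$ lies in $Z_{d-1}$, and put
\[
  H_d = Q_d \sqcup \coprod_{i \in I_d} W_i \, .
\]
Then $H_d \to \B$ is proper with image $Z_d$, and (3) follows from (T2). By (T1) every $i$ lies
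in some $I_d$, which gives (2). Finally, let $F \subseteq |\B|$ meet each $Z_d$ in a closed
subset. By (2), the image of an affine scheme $V \to \B$ lies in some $Z_d$. So the preimage of
$F$ in $V$ is closed, and hence $F$ is closed.
\end{proof}

\section{Families parametrized by normal schemes}

In this section $S = \Spec \kk$ for an arbitrary field $\kk$. We construct an explicit tower
that also satisfies point (4). The construction follows \cite[\S2]{BF13}. However, a
birational transformation need not have a unique reduced expression in the homogeneous
coordinate ring of $X$, see \cite[Remark~4.8]{RUvS25}. We avoid this difficulty by expanding
it over a Noether normalization.

\begin{proposition}\label{Prop.Normal}
There is a tower $(Q_d)$ such that every morphism from a normal Noetherian scheme with image in
$Z_d$ factors through $Q_d$.
\end{proposition}

\begin{proof}
Assume first that $X$ is equidimensional of dimension $n$. By Noether normalization and generic
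freeness, we may shrink $X$ to a dense open subset such that $X$ is closed in some $\AA^m$ and
is finite and free, with basis $e_1, \ldots, e_r$, over an affine open subset of
$\AA^n = \Spec \kk[x]$.

Let $\K(V)$ be the ring of functions defined on $V$-dense open subsets of $\AA^n_V$. By
finiteness, every $V$-dense open subset of $X_V$ contains the preimage of one of $\AA^n_V$, and
all such preimages are $V$-dense. So we can expand the $m$ coordinates of $\theta \in \B(V)$ in
the basis $e_i$. This gives an injective natural map
\[
  a \colon \B(V) \to \K(V)^N \, , \qquad N = mr \, .
\]
If $K$ is a field and $\theta \in \B(K)$, write $a(\theta) = p/q$ with $q \in K[x]$ and
$p \in K[x]^N$ having no common factor. Every other solution $(q',p')$ of $p' = q'a(\theta)$ is
a polynomial multiple of $(q,p)$. Let $\deg \theta$ be the largest degree of an entry of
$(q,p)$. It is invariant under field extensions.

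\emph{Construction of $Q_d$.} In the projective space of tuples $[q:p_1:\cdots:p_N]$ of
polynomials of degree $< d$, let $P_d$ be the open subset where $q \neq 0$. The universal
element $p/q \in \K(P_d)^N$ defines a morphism $\varphi \colon U \to \AA^m_{P_d}$ on a
$P_d$-dense open $U \subseteq X_{P_d}$. By $(\ast)$ there is a largest closed subscheme
$P' \subseteq P_d$ over which $\varphi$ factors through $X$. Let $E \subseteq U_{P'}$ be the locus
where $\varphi \colon U_{P'} \to X_{P'}$ is \'etale. Let $Q_d$ be the closed subset of $D(E)$ given
by Lemma~\ref{Lem.Etale}, with its reduced structure.

Over $Q_d$, the map $\varphi|_E$ is an open immersion. In each fibre its image has as many
irreducible components as the fibre of $X$, so the image is dense. We obtain a morphism
$Q_d \to \B$. By checking the defining conditions at each point, we see:
\begin{quote}
$(\dagger)$ If $V$ is reduced, $\theta \in \B(V)$, and $f \colon V \to P_d$ satisfies
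$f^*(p/q) = a(\theta)$, then $f$ factors through $Q_d$ and lifts $\theta$.
\end{quote}
In particular $Q_d = Q_{d+1} \cap P_d$ is closed in $Q_{d+1}$, and $Z_d$ is the set of points of
degree $< d$.

\emph{Properness.} Let $R$ be a valuation ring with fraction field $K$. Let $\theta \in \B(R)$,
and let $[q:p] \in Q_d(K)$ lift $\theta_K$. Scale $(q,p)$ so that its coefficients lie in $R$ and
one of them is a unit. The entries of $a(\theta)$ are regular at the generic point of the closed
fibre of $\AA^n_R$. Since $p = q\,a(\theta)$, the polynomial $q$ does not vanish on that fibre. So
$[q:p] \in P_d(R)$, and $(\dagger)$ applies.

\emph{Conditions (T1) and (T2).} A bounded subset is the closure of finitely many points, and the
closed sets $Z_d$ exhaust $|\B|$. This gives (T1). Let $\theta \in \B(K)$ have degree $d-1$ and
reduced expression $p/q$. The scheme-theoretic fibre of $Q_d$ over $\theta$ lies in the linear
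subspace of those $[q':p']$ with $qp' = q'p$. This subspace is one reduced $K$-point. A proper
morphism whose fibres are empty or reduced rational points is a closed immersion
\cite[18.12.6]{EGA}. This gives (T2).

\emph{Normal parameter schemes.} Let $V$ be normal and Noetherian, and let $\theta \in \B(V)$ have
image in $Z_d$. We may assume that $V$ is integral, with function field $L$. The reduced expression
of $\theta_L$ is a point $[q:p] \in P_d(L)$. By $(\dagger)$, it suffices to extend this point to
each local ring $A$ of $V$.

The entries of $a(\theta)$ are regular at the generic point of the closed fibre of $\AA^n_A$. So
there is $g \in A[x]$, one of whose coefficients is a unit, with $g\,a(\theta) \in A[x]^N$. We have
\[
  (g, \, g\,a(\theta)) = h \cdot (q,p) \quad \text{for some } h \in L[x] \, .
\]
The ring $A$ is an intersection of valuation rings of $L$. Gauss' lemma for these rings shows that
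the product of any coefficient of $h$ with any coefficient of $(q,p)$ lies in $A$. As $g = hq$ has a
unit coefficient and $A$ is local, some product $h_\beta q_\alpha$ of coefficients is a unit. Rescale
$(q,p)$ so that $h_\beta = 1$. Then $(q,p)$ has coefficients in $A$ and $q_\alpha$ is a unit. Thus
$[q:p] \in P_d(A)$.

\emph{The general case.} After shrinking, $X$ is a disjoint union of equidimensional schemes
$X^{(j)}$ of distinct dimensions, and $\B$ is the product of their functors. Enumerate the
multi-indices $(d_j)_j$ so that each comes after all componentwise smaller ones. Let $Q_d$ be the
disjoint union of the products $\prod_j Q^{(j)}_{d_j}$ for the first $d$ multi-indices. A point of
$Z_d \setminus Z_{d-1}$ has degrees exactly $(d_j - 1)_j$ for the $d$-th multi-index, so (T2) holds.
An irreducible scheme mapping to $Z_d$ maps to the image of a single product. The remaining
properties therefore follow from the equidimensional case.
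\end{proof}

\begin{corollary}\label{Cor.Field}
Theorems~\ref{Thm.Varieties} and~\ref{Thm.Base} hold.
\end{corollary}

\begin{proof}
For Theorem~\ref{Thm.Base}, apply Corollary~\ref{Cor.General} to the tower of
Proposition~\ref{Prop.Tower}, or to that of Proposition~\ref{Prop.Normal} if the base is a field.

Now let $\kk$ be algebraically closed and $X$ an irreducible variety. For a variety $V$, the elements
of $\B(V)$ are the algebraic families. They are determined by their values on $V(\kk)$, by
Proposition~\ref{Prop.Prel}(3). Replace each $H_d$ by its reduction. Morphisms from varieties still
factor as before. Containment of the image in $Z_d$ or in $Z_d \setminus Z_{d-1}$ can be tested on
$V(\kk)$, as the preimages of the $Z_e$ are closed. For (3), note that a closed subscheme of a variety
with full support is the whole variety. The arguments for closedness and for the inductive-limit
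topology apply verbatim to $\kk$-points.
\end{proof}

\section{Necessity of the hypotheses}

In this last section we prove Theorem~\ref{Thm.Converse} and give the examples announced in the
introduction. The implication (a)$\Rightarrow$(b) is Theorem~\ref{Thm.Base}, and
(b)$\Rightarrow$(c) is clear.

\begin{proposition}\label{Prop.Converse}
In Theorem~\ref{Thm.Converse}, (c) implies (a).
\end{proposition}

\begin{proof}
By (c), every morphism from a local scheme to $\B$ factors through a proper morphism $H \to \B$. We
apply this to infinitesimal families. Note that if $\Spec A$ is open in a fibre over a field $K$ and
$\pp$ is a minimal prime of $A$, then some $K$-derivation of $A$ is non-zero on $A_\pp$. Indeed,
$(\Omega_{A/K})_\pp \neq 0$ since $\pp$ is not isolated, so this module maps non-trivially to the socle
of the Artinian ring $A_\pp$.

\emph{Embedded points.} Suppose that $X_s$ has an embedded point. Choose an affine open
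$\Spec A \subseteq X_s$ that contains all associated points. Let $\qq$ be an embedded prime, let
$\pp \subsetneq \qq$ be a minimal prime, and let $g \in \qq \setminus \pp$. Put
$R = \kappa(s)[t]_{(t)}$ and $K = \kappa(s)(t)$. The class of $g$ in $A/\pp$ is a non-zero non-unit, hence
transcendental. So $z = (\pp, g - t)$ is a point of $X_K$. It specializes to the embedded point
$(\qq, t)$ of the closed fibre of $X_R$.

Choose a derivation $\delta_0$ of $A$ and $b \in A$ with $\delta_0(b) \neq 0$ in $A_\pp$. Then
$\delta_0(b) \neq 0$ in $\OO_{X_K,z}$. By Krull's intersection theorem, the vector field
$\delta = (g-t)^{-m}\delta_0$ is not regular at $z$ for large $m$. As $g - t$ is not a zero divisor,
$\id + \varepsilon\delta$ is an element of $\B(K[\varepsilon])$, where $\varepsilon^2 = 0$.

Lift this element to $\Spec K[\varepsilon] \to H$, with $H \to \B$ proper. The underlying $K$-point
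lies over the identity, so it extends to $R$. Both morphisms land in a common affine open subset of $H$,
and they glue to $\Spec(R \oplus K\varepsilon) \to H$. Hence $\id + \varepsilon\delta$ extends to a family
over $R \oplus K\varepsilon$. Its domain contains the associated point $(\qq,t)$, and therefore $z$. So
$\delta$ is regular at $z$, a contradiction.

\emph{Purity.} Let $R$ be a discrete valuation ring with uniformizer $t$ and fraction field $K$. Suppose
that an irreducible component $C$ of $X_K$ is closed in $X_R$. Choose a non-empty affine open
$\Spec A \subseteq X_K$ contained in $C$, and a $K$-derivation $\delta \neq 0$ of $A$. Over
$T = \Spec R[\varepsilon]$, define $\theta$ as $\id + \varepsilon\delta$ on $\Spec A$ and as the identity on
$X_R \setminus C$. By the first part, the union of these two sets contains all associated points of the
fibres. So $\theta \in \B(T)$.

Lift $\id \in \B(T)$ to $h \colon T \to H$, with $H \to \B$ proper. The equalizer $E \to T$ of $\theta$ and
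$\id$ is a scheme, namely the pull-back of $H \times_{\B,\theta} T \to H \times_S T$ along $(h, \id_T)$.
Over each $R[\varepsilon]/(t^m)$ we have $\theta = \id$. So all these quotients factor through one local
ring $\OO_{E,e}$, and $R[\varepsilon] \to \OO_{E,e}$ is injective. By flatness,
$A[\varepsilon] \to A \otimes_R \OO_{E,e}$ is injective. But this map kills $\varepsilon\delta(A) \neq 0$,
a contradiction.
\end{proof}

In the next two examples, $X = \AA^2_\CC$ and $\tau(f)$ denotes the transformation
$(x,y) \mapsto (x, y + f(x))$.

\begin{example}[The $H_d$ cannot be quasi-projective]\label{Exa.Projective}
Let $V_0 = \PP^2 \setminus \{[1:0:0]\}$. As in \cite[Example~3.1]{BF13}, we use a family over $V_0$ that
contracts a line, namely
\[
  [u:a:b] \mapsto \tau\Big(\frac{u}{ax+b}\Big) \, .
\]
It maps $\ell = \{u = 0\}$ to the identity. Hironaka's complete threefold $Y$ contains smooth rational
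curves $\ell_1, \ell_2$ whose sum is numerically trivial \cite[Appendix~B, Example~3.4.1]{Har77}. Glue
$V_0$ and $Y$ along $\ell \simeq \ell_1$ to a variety $V$. The function $u/(ax+b)$ vanishes over $\ell$.
So it extends by zero to the complement in $X_V$ of the closed subset
$\{ax + b = 0\} \subseteq X_{V_0}$. This gives a family over $V$ that is not constant on $V_0$.

For any morphism $f \colon V \to \PP^N$, the bundle $f^*\OO(1)$ has non-negative degree on $\ell_1$ and
$\ell_2$, hence degree zero on $\ell$. So it is trivial on $V_0$. As $\OO(V_0) = \CC$, the map $f$ is
constant on $V_0$. Thus our family factors through no quasi-projective variety.
\end{example}

\begin{example}[Non-normal varieties and ind-groups]\label{Exa.Tangent}
If a morphism $H \to \Bir(X)$ sends $h$ to the identity, it induces a linear map from $T_hH$ to the
rational vector fields on $X$. The fields $(x-a)^{-1}\partial_y$, $a \in \CC$, are linearly independent.
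Put $\rho(u,a) = \tau(u/(x-a))$ for $(u,a) \in \AA^2$.

Let $V_m \subseteq \AA^m$ be the union of the coordinate axes, with the family
$\tau(\sum_i u_i/(x-i))$. For all $m$, its image lies in $\rho(\AA^2)$, hence in one fixed $Z_d$. But any
variety through which it factors has a tangent space of dimension at least $m$. So point (4) of
Theorem~\ref{Thm.Varieties} fails without normality, even if $H_d$ is replaced by a later term.

Next, let $G$ be an ind-group with a morphism $G \to \Bir(X)$ that is a homomorphism. Suppose that $\rho$
has a lift $\gamma$ to $G$ near the origin. Then $\gamma(0,a)^{-1}\gamma(u,a)$ is again a lift near the
origin. It has values in a closed subvariety $G' \subseteq G$ and maps $\{u = 0\}$ to $1$. So the image
of the finite-dimensional space $T_1G'$ contains $(x-a)^{-1}\partial_y$ for infinitely many $a$, which is
impossible.
\end{example}

\begin{example}[Point (4) over a discrete valuation ring]\label{Exa.DVR}
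We use a fibre component that cannot be contracted, of the type found in \cite[\S6.7]{BLR90}. Let
$R = \CC[t]_{(t)}$, let $K = \CC(t)$, and let $A$ be the elliptic curve $y^2 = x^3 + tx + 1$ over $R$. The
group $A(K)$ is finitely generated by the Lang--N\'eron theorem. So the closed fibre has a point $a$ none
of whose positive multiples is the reduction of an element of $A(K)$. Blow up $a$ and remove the strict
transform of the closed fibre, and call the result $C$. Then $X = C \times_R \AA^1_R$ is smooth over $R$
with geometrically integral fibres, hence admissible.

Choose a discrete valuation ring $R'$, \'etale over $R$ and dominating it, and a point
$\sigma \in A(R')$ that lifts $a$. Let $Y$ be the projective cubic $y^2 = x^3 + t^5x + t^6$ over $R'$, let
$V$ be its affine part, and let $c$ be the cusp of its closed fibre. The scheme $V$ is normal, being a
hypersurface that is regular outside $c$. Identify the generic fibres of $Y$ and $A_{R'}$ by
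\[
  (x,y) \mapsto (t^{-2}x, t^{-3}y) + \sigma \, .
\]
This rescales the parameter $x/y$ at the origin by $t$, so it identifies $R'$-dense open subsets of $Y$
and $C_{R'}$. A point that does not specialize to $c$ in $Y$ specializes to $a$ in $A$.

For $p \in V$, translate the $\AA^1$-coordinate of $X$ by the following function of $z \in Y$:
\[
  x(z - p) = \Big(\frac{y(z) + y(p)}{x(z) - x(p)}\Big)^2 - x(z) - x(p) \, .
\]
This defines a morphism $V \to \B$. It is not constant on the closed fibre, as the pole moves with $p$.
In the coordinates of $A$ the function reads $t^2 x(z-p)$, which does not involve $\sigma$. So the generic
member of the family comes from some $\theta \in \B(K(A))$.

Suppose that points (1)--(4) of Theorem~\ref{Thm.Base} hold, and let $\theta \in Z_d \setminus Z_{d-1}$.
By (4), the family lifts to $h \colon V \to H_d$. By (3), the restriction of $h$ to the generic point
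factors through $\Spec K(A)$. Pulling back a suitable function defined near $h(c)$, we find $g \in K(A)$
that is a unit at $c$ and is not constant on the closed fibre of $Y$. Then $g$ has $m \geq 1$ poles on
the generic fibre, counted geometrically and with multiplicity. None of them specializes to $c$. Their
sum is therefore an element of $A(K)$ that reduces to $ma$. This contradicts the choice of $a$.
\end{example}

\end{document}
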